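\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\def\d{\partial}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\newcommand\R{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title[Decay at the liquid-vapour critical point]{Stability and optimal time-decay for the Navier-Stokes-Fourier system at the liquid-vapour critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{76N10, 35Q30, 35B40, 35K65}
\keywords{Time decay rates; Navier-Stokes-Fourier system; van der Waals fluid; critical point; Barenblatt profile.}

\begin{abstract}
Since the work of Matsumura and Nishida, the stability theory of viscous heat-conducting fluids has rested on the condition $\d_\varrho P>0$ at the reference state. That condition fails at the liquid-vapour critical point. There, the linearized equations do not damp the density at any frequency, and unstable equilibria lie arbitrarily close. We prove that the critical point is nonetheless asymptotically stable in $\R^3$: small localized data generate global strong solutions. For a van der Waals fluid, the density and the temperature converge uniformly at the rates $t^{-3/8}$ and $t^{-9/8}$. Both rates are optimal, and the density approaches a Barenblatt solution of the porous medium equation, with a mass that is explicit in terms of the data.

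The proof combines time-weighted inequalities for an effective velocity and an effective temperature with a level set argument for a nonlocal degenerate diffusion equation.
\end{abstract}
\maketitle

\section{Introduction}

The density $\varrho>0$, velocity $u$ and temperature $\cT>0$ of a viscous heat-conducting fluid filling $\R^3$ obey the Navier-Stokes-Fourier system
\begin{equation}\label{NSF}
\left\{\begin{array}{l}
\d_t\varrho+\div(\varrho u)=0,\\[1ex]
\varrho(\d_tu+u\cdot\nabla u)-\cA u+\nabla P=0,\\[1ex]
\varrho\,\d_\cT e\,(\d_t\cT+u\cdot\nabla\cT)+\cT\d_\cT P\,\div u-\kappa\Delta\cT=\mathbb S:\nabla u.
\end{array}\right.
\end{equation}
Here $\mathbb S\triangleq\mu(\nabla u+{}^T\nabla u)+\lambda\div u\,\Id$ is the viscous stress and $\cA u\triangleq\div\mathbb S$. The transport coefficients are constant, with
$$\mu>0,\qquad\nu\triangleq\lambda+2\mu>0,\qquad\kappa>0.$$
The pressure $P$ and the internal energy $e$ are smooth functions of $(\varrho,\cT)$, linked by
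\begin{equation}\label{gibbs}
\varrho^2\d_\varrho e=P-\cT\d_\cT P.
\end{equation}
We prescribe data $(\varrho_0,u_0,\cT_0)$ close to a constant state at rest. After a choice of units, that state is $(1,0,1)$, and we write $a\triangleq\varrho-1$ and $\theta\triangleq\cT-1$.

\medbreak
The classical theory deals with states at which
\begin{equation}\label{stable}
\d_\varrho P>0\quad\hbox{and}\quad\d_\cT e>0.
\end{equation}
In that setting, Matsumura and Nishida \cite{MN1,MN2} constructed global solutions for small smooth integrable perturbations, and showed that
\begin{equation}\label{MN}
\|(a,u,\theta)(t)\|_{L^2}\leq C(1+t)^{-\frac34}.
\end{equation}
Kawashima \cite{Ka} and Shizuta and Kawashima \cite{SK} identified the coupling condition that makes the linearized system dissipate every unknown. Global existence at critical regularity is due to Danchin \cite{D}. For barotropic flows, Danchin and Xu \cite{DX} obtained optimal decay rates at that regularity by a time-weighted method, which was then carried over to \eqref{NSF} in \cite{DX2,BWY}. All these results on \eqref{NSF} use \eqref{stable}, and the recent one-dimensional global theory for general equations of state in \cite{ZZ} also requires a mechanically stable equilibrium.

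The first inequality in \eqref{stable} fails at the \emph{critical point}, where the liquid-vapour coexistence curve ends. The standard example is the van der Waals fluid, given in reduced variables by
\begin{equation}\label{vdW}
P=\frac{8\varrho\cT}{3-\varrho}-3\varrho^2,\qquad e=c_v\cT-3\varrho.
\end{equation}
One finds $P(1+a,1)=1+\frac32a^3+O(a^4)$ and $\d_\varrho P(1,\cT)=6(\cT-1)$. Two obstacles follow. First, every triple $(a(x),0,0)$ is a steady solution of the linearized system, so the Shizuta-Kawashima condition fails at all frequencies. Second, every state $(1,0,\cT)$ with $\cT<1$ is linearly unstable, and small perturbations of the critical point do take such values. Sound still propagates, but thermal relaxation is known to become very slow (see \cite{O} for the physics).

The closest rigorous results that we know of concern other models. For barotropic fluids \emph{with capillarity}, states with $P'=0$ were treated by Kobayashi and Tsuda \cite{KT} and by Chikami and Kobayashi \cite{CK}. There, the Korteweg tensor makes the whole system parabolic, and the decay is governed by the linear equations. The Shizuta-Kawashima condition also fails for gases with $\kappa=0$ \cite{DM}, where the undamped mode is the entropy and \eqref{stable} holds. Phase transition states of van der Waals fluids are studied in \cite{CHNPS,CPSW}. To our knowledge, it has remained open whether the critical point is a stable equilibrium of \eqref{NSF}, and at what rate perturbations would relax.

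\section{Main results}

We answer both questions. Set
$$c_v\triangleq\d_\cT e(1,1),\qquad\beta\triangleq\d_\cT P(1,1),\qquad\Pi(a)\triangleq P(1+a,1)-P(1,1).$$
We assume throughout that, for some odd integer $m\geq3$,
\begin{equation}\label{crit}
c_v>0,\qquad\beta\neq0,\qquad\Pi(a)=\gamma a^m+O(|a|^{m+1})\quad\hbox{with }\gamma>0.
\end{equation}
For \eqref{vdW}, we have $m=3$, $\beta=4$ and $\gamma=3/2$. The relevant exponent is
$$\alpha\triangleq\frac3{3m-1}\qquad\Bigl(\alpha=\frac38\ \hbox{ if }\ m=3\Bigr),$$
and for $0<\ep\leq1$ we shall use the time weights
\begin{equation}\label{weights}
\begin{aligned}
\omega(t)&\triangleq\ep(1+\ep^{m-1}t)^{-\alpha},&\quad\phi(t)&\triangleq\omega(t)^m+\ep(1+t)^{-\frac54},\\
\chi(t)&\triangleq\ep(1+t)^{-\frac34},&\quad\Phi(t)&\triangleq\ep^{\frac16}\omega(t)^{m-\frac16}+\ep(1+t)^{-\frac54}.
\end{aligned}
\end{equation}
Constants denoted by $C$, or implied by $\lesssim$ and $\approx$, depend only on $P,e,\mu,\lambda$ and $\kappa$, unless stated otherwise.

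\begin{thm}\label{thm1}
Assume \eqref{crit}. There exists $\ep_0>0$ such that if $(a_0,u_0,\theta_0)\in H^3(\R^3)$ and
\begin{equation}\label{small}
\|a_0\|_{L^1\cap W^{1,6}}+\|(u_0,\theta_0)\|_{L^1\cap W^{2,6}}\leq\ep\leq\ep_0,
\end{equation}
then \eqref{NSF} has a unique global solution with $(a,u,\theta)\in\cC(\R_+;H^3)$ and $\nabla(u,\theta)\in L^2_{loc}(\R_+;H^3)$. For all $t\geq0$ and $2\leq r\leq\infty$, it satisfies
\begin{gather}
\|a(t)\|_{L^r}\leq C\ep(1+\ep^{m-1}t)^{-\alpha(1-\frac1r)},\qquad\|\nabla a(t)\|_{L^6}\leq C\ep,\label{dec1}\\
\|(u,\theta)(t)\|_{H^1}\leq C\chi(t),\quad\|(u,\theta,\nabla\theta)(t)\|_{L^\infty}\leq C\phi(t),\quad\|\nabla u(t)\|_{L^\infty}\leq C\Phi(t).\label{dec2}
\end{gather}
\end{thm}

To describe the large time behavior, let $\cB_M$ be the Barenblatt solution of
\begin{equation}\label{PME}
\d_tB=d_0\Delta B^m,\qquad d_0\triangleq\kappa\gamma/\beta^2,
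\end{equation}
with initial value $M\delta_0$, $M\in\R$. That is (see \cite{V}),
$$\cB_M(t,x)={\rm sgn}(M)\,(d_0t)^{-\alpha}\Bigl(C_M-\frac{(m-1)\alpha}{6m}\,\frac{|x|^2}{(d_0t)^{2\alpha/3}}\Bigr)_+^{\frac1{m-1}},$$
where $C_M\geq0$ is fixed by $\int\cB_M\,dx=M$. Finally, introduce
\begin{equation}\label{defS}
\cS\triangleq\varrho\bigl(e(\varrho,\cT)-e(1,1)\bigr)-P(1,1)\,a+\tfrac12\varrho|u|^2.
\end{equation}

\begin{thm}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, let $M\triangleq-\beta^{-1}\int\cS(0,x)\,dx$. Then
\begin{equation}\label{profile}
\lim_{t\to\infty}t^{\alpha(1-\frac1r)}\|a(t)-\cB_M(t)\|_{L^r}=0\quad\hbox{for all }\ 2\leq r<\infty.
\end{equation}
If $M\neq0$, then the rates for $a$ in \eqref{dec1} and for $\theta$ in $L^\infty$ are optimal:
\begin{equation}\label{lower}
\liminf_{t\to\infty}t^{\alpha(1-\frac1r)}\|a(t)\|_{L^r}>0\quad(2\leq r\leq\infty),\qquad\limsup_{t\to\infty}t^{m\alpha}\|\theta(t)\|_{L^\infty}>0.
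\end{equation}
\end{thm}

Let us comment on these statements.
\begin{enumerate}
\item For a van der Waals fluid, the density decays like $t^{-3/16}$ in $L^2$, so that \eqref{MN} is false at the critical point. It decays like $t^{-3/8}$ in $L^\infty$ and spreads over distances of order $t^{1/8}$. The temperature decays like $t^{-9/8}$ in $L^\infty$.
\item Condition \eqref{small} holds for all data that are small in $L^1\cap H^3$. No sign is imposed, so the fluid may start in the unstable region $\{\d_\varrho P<0\}$ on an open set.
\item We have $M=\int(a_0-c_v\theta_0/\beta)\,dx+O(\ep^2)$, and $M\neq0$ for generic data. The viscosities play no role in the limit profile.
\item We do not claim that the $H^3$ norm is bounded uniformly in time. Nor do we treat dimension two, where the scaling of \eqref{PME} gives the nonintegrable rate $t^{-1}$ for $\Pi(a)$, or the nonsmooth equations of state that model critical fluctuations.
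\end{enumerate}

\medbreak
We now explain the method. With $q\triangleq\Pi(a)$, the last two equations of \eqref{NSF} read
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\d_tu-\cA u+\beta\nabla\theta+\nabla q=f-\nabla Q,\\[1ex]
c_v\d_t\theta+\beta\div u-\kappa\Delta\theta=g,
\end{array}\right.
\end{equation}
where $Q\triangleq P-P(1,1)-q-\beta\theta$, $\ f\triangleq-a\,\d_tu-\varrho u\cdot\nabla u$ and
$$g\triangleq(c_v-\varrho\,\d_\cT e)\d_t\theta-\varrho\,\d_\cT e\,u\cdot\nabla\theta+(\beta-\cT\d_\cT P)\div u+\mathbb S:\nabla u.$$

We follow the scheme of Danchin and Xu \cite{DX}. It consists in closing a time-weighted inequality by means of the Fourier decay of the linear semi-group, parabolic maximal regularity, and the effective velocity of Hoff \cite{Ho} and Haspot \cite{Ha}, which turns the mass equation into a damped transport equation. Here the term $\nabla q$, although nonlinear, is the only source of damping for the density and cannot be treated as an error. We therefore build it into the unknowns. Let
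\begin{equation}\label{defK}
K\triangleq(\Id-\ell^2\Delta)^{-1},\quad\ell^2\triangleq\frac{\kappa\nu}{\beta^2},\qquad\hbox{so that}\quad\frac1\nu(\Id-K)=-\frac\kappa{\beta^2}\Delta K.
\end{equation}
If the time derivatives and the right-hand side are dropped, then \eqref{sys} is solved by $(u,\theta)=-(\kappa\beta^{-2}\nabla Kq,\,\beta^{-1}Kq)$. This suggests the \emph{effective velocity and temperature}
\begin{equation}\label{defZ}
Z=(w,\eta),\qquad w\triangleq u+\kappa\beta^{-2}\nabla Kq,\qquad\eta\triangleq\theta+\beta^{-1}Kq.
\end{equation}
At high frequencies, $w$ is the usual effective velocity to leading order. Next, we remove the sound waves from the density by setting
\begin{equation}\label{defb}
b\triangleq a-\psi,\qquad\psi\triangleq\beta^{-2}K(\beta c_v\theta+\kappa\div u),
\end{equation}
in the spirit of the modified density used by Desjardins \cite{Des} for barotropic flows. The function $b$ solves a perturbed nonlocal porous medium equation. We prove that $b$ decays like $t^{-\alpha}$ by combining De Giorgi's truncations with a Nash inequality (see \cite{BE} for smoothing effects in unperturbed equations of this type). Since $m\alpha>1$, the temperature perturbation is then integrable in time, which keeps the nearby instability in check.

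Section \ref{s3} contains the proof of Theorem \ref{thm1}, and Section \ref{s4} that of Theorem \ref{thm2}. Linear estimates and a continuation criterion are gathered in the Appendix.

\section{The proof of the time-decay estimates}\label{s3}

Let $(a,u,\theta)$ be the maximal solution on $[0,T^*)$ given by Proposition \ref{local}. We first write the equations for $Z$ and $b$. From \eqref{sys} and \eqref{defK}, we get
\begin{equation}\label{eqZ}
\d_tZ+LZ=F\triangleq F^0+(\nabla F^1,0),
\end{equation}
where $LZ\triangleq\bigl(-\cA w+\beta\nabla\eta,\ c_v^{-1}(\beta\div w-\kappa\Delta\eta)\bigr)$ and
$$F^0\triangleq\bigl(f,\ c_v^{-1}g+\beta^{-1}K\d_tq\bigr),\qquad F^1\triangleq\kappa\beta^{-2}K\d_tq-Q.$$
By the mass equation,
\begin{equation}\label{qt}
\d_tq=-\div(qu)+\bigl(q-\varrho\,\Pi'(a)\bigr)\div u.
\end{equation}
Next, apply $\kappa\div$ to the first line of \eqref{sys} and add $\beta$ times the second line. The terms in $\Delta\theta$ cancel. After applying $\beta^{-2}K$, we are left with
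$$\d_t\psi+\div u-\tfrac1\nu(\Id-K)q=\beta^{-2}K(\beta g+\kappa\div f)+\tfrac1\nu(\Id-K)Q.$$
Subtracting this from the mass equation gives
\begin{equation}\label{eqb}
\d_tb+u\cdot\nabla b+\tfrac1\nu(\Id-K)\Pi(b)=E,
\end{equation}
with
$$E\triangleq-a\div u-u\cdot\nabla\psi-\beta^{-2}K(\beta g+\kappa\div f)-\tfrac1\nu(\Id-K)\bigl(Q+\Pi(a)-\Pi(b)\bigr).$$

The operator $K$ is the convolution with $K(x)=(4\pi\ell^2|x|)^{-1}\exp(-|x|/\ell)$, a positive function with integral $1$. Both $K$ and $\nabla K$ are bounded on $L^r$ for $1\leq r\leq\infty$, and from $L^6$ to $L^\infty$. The operator $\nabla^2K$ is bounded on $L^r$ for $1<r<\infty$, and from the H\"older space $C^{1/12}$ to $L^\infty$. In particular, \eqref{small} implies
\begin{equation}\label{data}
\|Z(0)\|_{L^1\cap W^{2,6}}+\|b(0)\|_{L^1\cap L^\infty}\lesssim\ep.
\end{equation}
All terms of \eqref{eqb} other than $\d_tb$ are at least quadratic, hence belong to $L^1$, locally uniformly in time. So $b$ is continuous in time with values in $L^1$.

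The weights \eqref{weights} are decreasing, and change by at most a fixed factor if $t$ is replaced by $t/2$ or $(t-2)_+$. Since $(m-\frac16)\alpha=1+\frac\alpha6$ and $(m-\frac12)\alpha=1-\frac\alpha6>\frac34$, we have
\begin{equation}\label{w1}
\begin{gathered}
\phi\leq\Phi\lesssim\chi\leq\omega\leq\ep,\qquad\ep^{\frac12}\omega^{m-\frac12}\leq\chi,\qquad\int_0^\infty\Phi\,dt\lesssim\ep,\\
\omega\Phi+\ep^{\frac56}\omega^{\frac16}\Phi+\chi^2\lesssim\ep\phi.
\end{gathered}
\end{equation}
Hence $(1+t)\phi(t)\lesssim\ep$, and cutting the integrals at $t/2$ yields
\begin{equation}\label{w2}
\int_0^t(1+t-\tau)^{-\frac54}\phi(\tau)\,d\tau\lesssim\phi(t),\qquad\int_0^t(1+t-\tau)^{-\frac34}\phi(\tau)\,d\tau\lesssim\chi(t).
\end{equation}

Let $I_t\triangleq[(t-1)_+,t]$ and $\|h\|_{r,t}\triangleq\|h\|_{L^r(I_t\times\R^3)}$. With $V_2\triangleq H^1$ and $V_6\triangleq W^{1,6}\cap W^{1,\infty}$, we put
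\begin{equation}\label{defN}
N_r(t)\triangleq\sup_{\tau\in I_t}\|Z(\tau)\|_{V_r}+\|(\d_tZ,\nabla^2Z)\|_{r,t},\qquad r=2,6.
\end{equation}
Given $A\geq1$, assume that for all $t$ in some interval $[0,T]\subset[0,T^*)$,
\begin{equation}\label{H}
\begin{gathered}
\|b(t)\|_{L^1}\leq A\ep,\qquad\|a(t)\|_{L^\infty}+\|b(t)\|_{L^\infty}\leq A\omega(t),\\
\|\nabla a(t)\|_{L^6}\leq A^{m+1}\ep,\qquad N_2(t)\leq A\chi(t),\qquad N_6(t)\leq A\phi(t).
\end{gathered}
\end{equation}
We shall prove that \eqref{H} then holds with all right-hand sides divided by $2$, provided $A$ is large and $\ep_0$ is small in terms of $A$. Constants that may depend on $A$ are written $C_A$; the others do not depend on $A$, $\ep$ or $T$. By \eqref{crit}, we may suppose that
\begin{equation}\label{mono}
\Pi'(s)\geq\tfrac12m\gamma\,s^{m-1}\geq0\quad\hbox{for }\ |s|\leq A\ep.
\end{equation}

\subsubsection*{Step 1: Bounds for the nonlinear terms}
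For $r=2,6$, the definitions of $Z$ and $\psi$ give
$$\|\psi\|_{W^{1,r}}\lesssim\|(u,\theta)\|_{L^r},\qquad\|(u,\theta)\|_{W^{1,r}}\lesssim\|Z\|_{W^{1,r}}+\|q\|_{L^r}.$$
As $|q|\lesssim|b|^m+|\psi|^m$ and $|\psi|\leq A\ep$, it follows from \eqref{H} that
$$\|q\|_{L^r}\lesssim A^m\ep^{\frac1r}\omega^{m-\frac1r}+(A\ep)^{m-1}\bigl(\|Z\|_{W^{1,r}}+\|q\|_{L^r}\bigr).$$
The last term is absorbed if $\ep_0$ is small. By \eqref{w1}, we obtain
\begin{equation}\label{Lr}
\|q\|_{L^2}+\|(u,\theta,\psi)\|_{H^1}\lesssim A^m\chi,\qquad\|q\|_{L^6}+\|(u,\theta,\psi)\|_{W^{1,6}}\lesssim A^m\Phi.
\end{equation}
Similarly,
\begin{equation}\label{Linf}
\|(u,\theta,\nabla\theta,\psi)\|_{L^\infty}\lesssim N_6+\|q\|_{L^\infty}\lesssim N_6+A^m\omega^m\lesssim A^m\phi.
\end{equation}
Morrey's inequality gives $\|a\|_{C^{1/2}}\leq C_A\ep$. Hence, by interpolation,
$$\|\nabla^2Kq\|_{L^\infty}\lesssim\|q\|_{C^{1/12}}\lesssim\|a\|_{L^\infty}^{m-\frac16}\|a\|_{C^{1/2}}^{\frac16}\leq C_A\Phi.$$
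Therefore
\begin{equation}\label{Lip}
\|(\nabla u,\nabla\psi)\|_{L^\infty}\leq C_A\Phi\quad\hbox{and}\quad\int_0^T\|\nabla u\|_{L^\infty}\,dt\leq C_A\ep.
\end{equation}

Let us introduce
$$\Xi\triangleq|u|+|\theta|+|\nabla u|+|\nabla\theta|+|\d_tu|+|\d_t\theta|,\qquad G\triangleq\bigl(|a|+|u|+|\theta|+|\nabla u|\bigr)\,\Xi.$$
Since $Q=\theta\int_0^1\bigl(\d_\cT P(1+a,1+s\theta)-\beta\bigr)ds$, we have the pointwise bounds
\begin{equation}\label{point}
|f|+|g|+|Q|\lesssim G,\qquad|\nabla Q|\lesssim G+|\theta||\nabla a|.
\end{equation}
Moreover, \eqref{qt} yields for $r=2,6$,
\begin{equation}\label{Kqt}
\|K\d_tq\|_{L^1}\lesssim\|G\|_{L^1},\qquad\|K\d_tq\|_{W^{1,r}}\lesssim\bigl\||a|(|u|+|\nabla u|)\bigr\|_{L^r}\leq\|G\|_{L^r}.
\end{equation}
Differentiating \eqref{defZ} in time, we deduce $\|(\d_tu,\d_t\theta)\|_{L^r}\lesssim\|\d_tZ\|_{L^r}+\|u\|_{W^{1,r}}$. Together with \eqref{Lr}, this gives
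$$\|\Xi\|_{2,t}\leq C_A\chi(t),\qquad\|\Xi\|_{6,t}\leq C_A\Phi(t).$$
To bound $G$ in $L^1$, we split $a=b+\psi$ and find
$$\|G\|_{L^1}\lesssim\|b\|_{L^{6/5}}\|\Xi\|_{L^6}+\|\Xi\|_{L^2}^2,\qquad\|b\|_{L^{6/5}}\leq A\ep^{\frac56}\omega^{\frac16}.$$
For the other norms, we use that the first factor of $G$ is at most $C_A\omega$. Thanks to \eqref{w1}, we arrive at
\begin{equation}\label{G}
\|G\|_{1,t}\leq C_A\ep\phi(t),\qquad\|G\|_{2,t}\leq C_A\ep\chi(t),\qquad\|G\|_{6,t}\leq C_A\omega(t)\Phi(t).
\end{equation}

We finally turn to $E$. As $|\Pi(a)-\Pi(b)|\lesssim(|b|+|\psi|)|\psi|$, we have
$$\begin{aligned}
\|E\|_{L^1}&\lesssim\|G\|_{L^1}+\|(u,\psi)\|_{H^1}^2+\|b\|_{L^1}\|\psi\|_{L^\infty},\\
\|E\|_{L^\infty}&\lesssim\|G\|_{L^6}+\|(a,b,u,\theta)\|_{L^\infty}\|(u,\theta,\psi)\|_{W^{1,\infty}}.
\end{aligned}$$
So $\|E\|_{1,t}\leq C_A\ep\phi(t)$ and $\int_{I_t}\|E\|_{L^\infty}\,d\tau\leq C_A\omega(t)\Phi(t)$. Summing over unit time intervals gives, for $2\leq t\leq T$ in the second inequality,
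\begin{equation}\label{E}
\int_0^T\|E\|_{L^1\cap L^\infty}\,d\tau\leq C_A\ep^2,\qquad\int_{t/2}^t\|E\|_{L^\infty}\,d\tau\leq C_A\ep\,\omega(t).
\end{equation}

\subsubsection*{Step 2: Decay of the effective velocity and temperature}
From \eqref{H}, \eqref{Lr} and \eqref{Linf}, we get
$$\|\theta\nabla a\|_{L^2}\leq\|\theta\|_{L^3}\|\nabla a\|_{L^6}\leq C_A\ep\chi,\qquad\|\theta\nabla a\|_{L^6}\leq C_A\ep\phi.$$
Combining this with \eqref{point}, \eqref{Kqt}, \eqref{G} and \eqref{w1}, we see that
$$\|(F^0,F^1)\|_{1,t}+\|F\|_{6,t}\leq C_A\ep\phi(t),\qquad\|F\|_{2,t}\leq C_A\ep\chi(t).$$
We now apply Proposition \ref{lin} to \eqref{eqZ}, and use \eqref{data} and \eqref{w2}. For small $\ep_0$, this gives
\begin{equation}\label{N}
N_2(t)\leq(C+C_A\ep)\chi(t)\lesssim\chi(t),\qquad N_6(t)\leq(C+C_A\ep)\phi(t)\lesssim\phi(t).
\end{equation}
The last two bounds of \eqref{H} are thus improved if $A$ is large. Returning to \eqref{Linf}, we also obtain
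\begin{equation}\label{psi}
\|\psi\|_{L^\infty}\lesssim\phi+(A\ep)^{m-1}A\omega\lesssim\omega.
\end{equation}

\subsubsection*{Step 3: The gradient of the density}
As $\div u=\div w+\nu^{-1}(q-Kq)$, the function $z\triangleq\log\varrho$ solves
$$\d_tz+u\cdot\nabla z+\nu^{-1}q=\nu^{-1}Kq-\div w.$$
Differentiating, we get for $j=1,2,3$,
$$(\d_t+u\cdot\nabla)\d_jz+\nu^{-1}\varrho\,\Pi'(a)\,\d_jz=-\d_ju\cdot\nabla z+\d_j(\nu^{-1}Kq-\div w).$$
The damping coefficient is degenerate, but it is nonnegative by \eqref{mono}. Multiplying by $(\d_jz)^5$ and integrating therefore gives
$$\|\nabla z(t)\|_{L^6}\lesssim\exp\Bigl(C\int_0^t\|\nabla u\|_{L^\infty}d\tau\Bigr)\Bigl(\ep+\int_0^t\bigl(\|q\|_{L^6}+\|\nabla^2w\|_{L^6}\bigr)d\tau\Bigr).$$
By \eqref{Lip}, \eqref{Lr}, \eqref{N} and \eqref{w1}, the right-hand side is at most $CA^m\ep$. Hence $\|\nabla a\|_{L^6}\leq\frac12A^{m+1}\ep$ if $A$ is large.

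\subsubsection*{Step 4: Decay of the slow mode}
We have ${\rm sgn}(b)\Pi(b)=|\Pi(b)|$, and $K$ is a contraction of $L^1$. So multiplying \eqref{eqb} by ${\rm sgn}(b)$ yields
$$\frac d{dt}\|b\|_{L^1}\leq\|\div u\|_{L^\infty}\|b\|_{L^1}+\|E\|_{L^1}.$$
By \eqref{data}, \eqref{Lip} and \eqref{E}, we get $\|b\|_{L^1}\lesssim\ep$, which improves the first bound of \eqref{H}. In view of \eqref{psi}, it only remains to show that
\begin{equation}\label{goal}
\|b(t)\|_{L^\infty}\leq\tfrac18A\omega(t)\quad\hbox{for all }\ t\in[0,T].
\end{equation}
We bound $b$ from above. The bound from below is the same, since $s\mapsto-\Pi(-s)$ also satisfies \eqref{mono}.

Consider the quadratic form $\cE(v)\triangleq\cE(v,v)$ associated with
$$\cE(v,v')\triangleq\int v'\,(\Id-K)v\,dx=\frac12\iint K(x-y)\bigl(v(x)-v(y)\bigr)\bigl(v'(x)-v'(y)\bigr)\,dx\,dy.$$
Its symbol is $\ell^2|\xi|^2/(1+\ell^2|\xi|^2)$. Cutting the frequencies at $|\xi|=\xi_0$ gives $\|v\|_{L^2}^2\lesssim\xi_0^3\|v\|_{L^1}^2+(1+\xi_0^{-2})\cE(v)$. Optimizing in $\xi_0$, we obtain the Nash inequality
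\begin{equation}\label{nash}
\|v\|_{L^2}^2\lesssim\cE(v)+\cE(v)^{\frac35}\|v\|_{L^1}^{\frac45}.
\end{equation}

Let $k=k(\tau)\geq0$ be a Lipschitz function of time, and set $v\triangleq(b-k)_+$ and $U\triangleq\|v\|_{L^2}^2$. If $b(x)\geq b(y)$ and $b(x)>k$, then \eqref{mono} implies
$$\Pi(b(x))-\Pi(b(y))\geq\Pi(k+v(x))-\Pi(k+v(y))\geq\tfrac12m\gamma\,k^{m-1}\bigl(v(x)-v(y)\bigr).$$
Hence $\cE(\Pi(b),v)\geq\frac12m\gamma k^{m-1}\cE(v)$. Multiplying \eqref{eqb} by $2v$, we get
\begin{equation}\label{level}
U'+\frac{m\gamma}\nu\,k^{m-1}\cE(v)+2\bigl(k'-\|E\|_{L^\infty}\bigr)\|v\|_{L^1}\leq\|\div u\|_{L^\infty}U.
\end{equation}

A first choice is $k(\tau)=\|b(0)\|_{L^\infty}+\int_0^\tau\|E\|_{L^\infty}$. Then $U\equiv0$, and so $b\lesssim\ep$ by \eqref{E}. This gives the desired bound for $t\leq\ep^{1-m}$, because $\omega\approx\ep$ in that range.

Now fix $t\in[0,T]$ with $\sigma\triangleq\ep^{m-1}t\geq1$, and define
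$$k_0\triangleq\tfrac1{32}A\omega(t)\approx A\ep\sigma^{-\alpha},\qquad\Lambda\triangleq k_0^{m-1}t\approx A^{m-1}\sigma^{\frac{2\alpha}3}.$$
As $\frac32(m-1)\geq m$, we have
\begin{equation}\label{scale}
\Lambda\gtrsim A^2\quad\hbox{and}\quad A^{m+1}\ep\lesssim k_0\Lambda^{\frac32}.
\end{equation}
On $[t/2,t]$, we use the increasing level
$$k(\tau)\triangleq k_0+\frac{2k_0}t\Bigl(\tau-\frac t2\Bigr)+\int_{t/2}^\tau\|E\|_{L^\infty}\,ds.$$
By \eqref{E}, it stays in $[k_0,3k_0]$ if $\ep_0$ is small. Put
$$Y(\tau)\triangleq k_0^{-2}\Lambda^{-\frac32}\,U(\tau)\exp\Bigl(-\int_{t/2}^\tau\|\div u\|_{L^\infty}ds\Bigr),\qquad H\triangleq-t\,Y'.$$
The exponential lies in $[\frac12,1]$ by \eqref{Lip}. So \eqref{level} shows that $H\geq0$ and that
$$\cE(v)\lesssim k_0^2\Lambda^{\frac12}H,\qquad\|v\|_{L^1}\lesssim k_0\Lambda^{\frac32}H.$$
Inserting these bounds in \eqref{nash} gives $Y\lesssim\Lambda^{-1}H+H^{7/5}$. In other words, for some $c_1>0$,
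\begin{equation}\label{ode}
t\,Y'\leq-c_1\min\bigl(\Lambda Y,\,Y^{\frac57}\bigr)\quad\hbox{on }\ [t/2,t].
\end{equation}
At the initial time, \eqref{H} and \eqref{scale} give
$$Y(t/2)\leq k_0^{-2}\Lambda^{-\frac32}\|b(t/2)\|_{L^1}\|b(t/2)\|_{L^\infty}\lesssim A\ep\,k_0^{-1}\Lambda^{-\frac32}\lesssim A^{-m}.$$

We claim that $Y(3t/4)\leq\Lambda^{-7/2}$. Otherwise, as $Y$ is nonincreasing, the minimum in \eqref{ode} equals $Y^{5/7}$ on the whole of $[t/2,3t/4]$. Then $Y^{2/7}$ decreases by at least $c_1/14$ on that interval, which is impossible for large $A$. On $[3t/4,t]$, the minimum is thus $\Lambda Y$, and we conclude that
$$U(t)\lesssim k_0^2\exp(-c_1\Lambda/4).$$
Finally, \eqref{H}, \eqref{Lr} and \eqref{scale} imply $\|\nabla v\|_{L^6}\leq\|\nabla b\|_{L^6}\lesssim k_0\Lambda^{3/2}$. By the Gagliardo-Nirenberg inequality,
$$\|v(t)\|_{L^\infty}\lesssim\|v(t)\|_{L^2}^{\frac14}\|\nabla v(t)\|_{L^6}^{\frac34}\lesssim k_0\,\Lambda^{\frac98}\exp(-c_1\Lambda/32).$$
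Since $\Lambda\gtrsim A^2$, we get $\|v(t)\|_{L^\infty}\leq k_0$ for large $A$. Hence $b(t)\leq4k_0$, which proves \eqref{goal}.

\medbreak
We can now conclude. Fix $A$ as required above, and so large that \eqref{H} holds strictly at $t=0$. Then fix $\ep_0$. All quantities in \eqref{H} are continuous in time, so \eqref{H} holds on $[0,T^*)$. By \eqref{Linf}, \eqref{Lip} and Proposition \ref{local}, we have $T^*=\infty$. The bounds \eqref{dec2} are contained in \eqref{Lr}, \eqref{Linf} and \eqref{Lip}, and the bound for $\nabla a$ is in \eqref{H}. Lastly, for $2\leq r\leq\infty$,
\begin{equation}\label{split}
\|b\|_{L^r}\lesssim\ep^{\frac1r}\omega^{1-\frac1r}\quad\hbox{and}\quad\|\psi\|_{L^r}\lesssim\chi\leq\omega,
\end{equation}
which gives \eqref{dec1}. Theorem \ref{thm1} is proved.\qed

\section{The asymptotic profile}\label{s4}

We prove Theorem \ref{thm2} by the rescaling method of Friedman and Kamin \cite{FK} (see \cite{KV} for solutions of \eqref{PME} that change sign). In this section, constants may depend on $\ep$. We shall use the following theorem of Pierre \cite{P}: a nonnegative distributional solution of \eqref{PME} that belongs to $L^\infty(\R_+;L^1)$, is bounded for $t\geq t_1$ for every $t_1>0$, and converges narrowly to a finite measure as $t\to0$, is determined by that measure.

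\subsubsection*{Step 1: The mass}
The functions $f$, $g$, $\nabla Q$ and $\nabla q$ are in $L^\infty_{loc}(\R_+;L^1)$. By \eqref{sys} and the last statement of Proposition \ref{lin}, so are $u$ and $\theta$, and hence so is $a=b+\psi$. From \eqref{NSF} and \eqref{gibbs}, we get the conservation law
$$\d_t\cS+\div\bigl((\cS+P-P(1,1))u-\mathbb Su\bigr)=\kappa\Delta\theta.$$
Thus $\int\cS(t)\,dx=-\beta M$ for all $t$. Relation \eqref{gibbs} also gives
$$\cS=-\beta a+c_v\theta+O(a^2+\theta^2+|u|^2),$$
while $\int\psi\,dx=c_v\beta^{-1}\int\theta\,dx$. As $(a,u,\theta)$ tends to $0$ in $L^2$, we conclude that
\begin{equation}\label{mass}
\lim_{t\to\infty}\int b(t)\,dx=M.
\end{equation}

Next, $\|\Pi(b)-\gamma b^m\|_{L^1}\lesssim\omega^m$ is integrable in time. So \eqref{eqb}, \eqref{Lip} and \eqref{E} yield
$$\d_tb+\div(bu)+\tfrac\gamma\nu(\Id-K)b^m=E_0\in L^1(\R_+\times\R^3).$$
Let $b_\pm\triangleq\max(\pm b,0)$, and define $E_\pm$ by
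\begin{equation}\label{bpm}
\d_tb_\pm+\div(b_\pm u)+\tfrac\gamma\nu(\Id-K)b_\pm^m=E_\pm.
\end{equation}
Multiplying the equation for $b$ by $\pm1_{\{\pm b>0\}}$ and using that $K$ is positive, we find $E_\pm\leq|E_0|$. On the other hand,
$$\int_0^t\!\!\int E_\pm\,dx\,d\tau=\|b_\pm(t)\|_{L^1}-\|b_\pm(0)\|_{L^1}$$
is bounded. Hence $E_\pm\in L^1(\R_+\times\R^3)$. The limits $M_\pm\triangleq\lim_{t\to\infty}\|b_\pm(t)\|_{L^1}$ therefore exist, and $M_+-M_-=M$ by \eqref{mass}.

\subsubsection*{Step 2: Compactness}
For $R\geq1$, let $b^R(t,x)\triangleq R^3b(R^{3m-1}t,Rx)$. By \eqref{H},
\begin{equation}\label{bR}
\|b^R(t)\|_{L^1}\lesssim1,\qquad\|b^R(t)\|_{L^\infty}\lesssim t^{-\alpha},\qquad\|(b^R(t))^m\|_{L^1}\lesssim t^{-1+\frac{2\alpha}3}.
\end{equation}
Take $\zeta\in\cC_c^\infty(\R^3)$, and test \eqref{bpm} with $\zeta(\cdot/R)$ on $[0,R^{3m-1}t]$. The convection term is $O(R^{-1})$, since $u\in L^1(\R_+;L^\infty)$. By dominated convergence, the contributions of $b_\pm(0)$ and $E_\pm$ add up to $M_\pm\zeta(0)+o(1)$. Moreover, $(\Id-\ell^2R^{-2}\Delta)^{-1}\Delta\zeta$ tends uniformly to $\Delta\zeta$. Using \eqref{defK}, we obtain, as $R\to\infty$ and locally uniformly in $t>0$,
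\begin{equation}\label{weak}
\int b_\pm^R(t)\,\zeta\,dx=M_\pm\zeta(0)+d_0\int_0^t\!\!\int(b^R_\pm)^m\Delta\zeta\,dx\,d\tau+o(1).
\end{equation}
By \eqref{bR} and Ascoli's theorem, any sequence $R\to\infty$ has a subsequence along which $b_\pm^R(t)$ converges weakly in $L^2$ to some $B_\pm(t)\geq0$, for every $t>0$.

To get strong convergence, multiply \eqref{eqb} by $b$ and set $v\triangleq|b|^{\frac{m-1}2}b$. By \eqref{mono} and the Cauchy-Schwarz inequality, $\cE(\Pi(b),b)\gtrsim\cE(v)$. Hence, for some $c_2>0$,
$$\frac d{dt}\|b\|_{L^2}^2+c_2\,\cE(v)\leq\|b\|_{L^\infty}\bigl(\|\div u\|_{L^\infty}\|b\|_{L^1}+2\|E\|_{L^1}\bigr).$$
The last factor is integrable on $\R_+$. After rescaling, with $v^R\triangleq|b^R|^{\frac{m-1}2}b^R$, we get for $0<t_1<t_2$ and some $c_3>0$,
\begin{equation}\label{L2}
\|b^R(t_2)\|_{L^2}^2+c_3\int_{t_1}^{t_2}\!\!\int\frac{|\xi|^2\,|\widehat{v^R}|^2}{1+\ell^2R^{-2}|\xi|^2}\,d\xi\,dt\leq\|b^R(t_1)\|_{L^2}^2+o(1).
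\end{equation}
Now $|b^R(x)-b^R(x')|^{m+1}\lesssim|v^R(x)-v^R(x')|^2$. So \eqref{L2} and Plancherel's theorem give
$$\int_{t_1}^{t_2}\|b^R_\pm(t,\cdot+y)-b^R_\pm(t)\|_{L^{m+1}}^{m+1}\,dt\leq C_{t_1}\bigl(|y|^2+R^{-2}\bigr).$$
Any fixed mollification in $x$ of $b_\pm^R$ converges pointwise and boundedly on $[t_1,t_2]\times\R^3$. Together with the last estimate, this shows that $b_\pm^R\to B_\pm$ in $L^{m+1}_{loc}((0,\infty)\times\R^3)$. After a further extraction, the convergence holds almost everywhere. In particular, $B_+B_-=0$.

\subsubsection*{Step 3: Identification of the limit}
Thanks to \eqref{bR}, we may pass to the limit in \eqref{weak}:
$$\int B_\pm(t)\,\zeta\,dx=M_\pm\zeta(0)+d_0\int_0^t\!\!\int B_\pm^m\Delta\zeta\,dx\,d\tau.$$
Letting $\zeta$ tend to $1$ gives $\int B_\pm(t)\,dx=M_\pm$. So $B_\pm$ solves \eqref{PME} and tends narrowly to $M_\pm\delta_0$ as $t\to0$. By Pierre's theorem, $B_\pm=\cB_{M_\pm}$. Barenblatt solutions with positive mass are positive near $x=0$, and $B_+B_-=0$. Hence one of $M_+$, $M_-$ vanishes, and $B_+-B_-=\cB_M$.

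For almost every $t$, the functions $b_\pm^R(t)$ converge almost everywhere, and their integrals converge to those of the limits. They therefore converge in $L^1$, and in $L^2$ by \eqref{bR}. Use \eqref{L2} with such a time $t_1<1$ and $t_2=1$, then let $t_1$ tend to $1$. We get
$$\limsup\|b^R(1)\|_{L^2}\leq\|\cB_M(1)\|_{L^2}.$$
Thus the weak convergence of $b^R(1)$ to $\cB_M(1)$ is strong in $L^2$, and in $L^r$ for $2\leq r<\infty$ by interpolation. The limit does not depend on the subsequence. Undoing the scaling gives \eqref{profile} with $b$ in place of $a$. Since $\|\psi\|_{L^r}\lesssim t^{-3/4}$ by \eqref{split}, we obtain \eqref{profile}.

Assume finally that $M\neq0$. The first part of \eqref{lower} follows from \eqref{profile}; for $r=\infty$, use H\"older's inequality on the support of $\cB_M(t)$. For the second part, note that
$$\d_t(c_v\theta-\beta a)=\kappa\Delta\theta+g+\beta\div(au),$$
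where $g$ and $au$ are in $L^1(\R_+\times\R^3)$ by \eqref{G}. Test this equation with $\zeta(\cdot/R)$ on $[R^{3m-1},2R^{3m-1}]$. If we had $\|\theta(t)\|_{L^\infty}=o(t^{-m\alpha})$, then letting $R\to\infty$ would give $\int(\cB_M(2)-\cB_M(1))\zeta\,dx=0$ for all $\zeta$, which is false. This completes the proof of Theorem \ref{thm2}.\qed

\appendix
\section{Linear estimates and local theory}

\begin{prop}\label{lin}
Let $Z$ solve \eqref{eqZ}, let $r\in\{2,6\}$ and $s_r\triangleq\frac32(1-\frac1r)$. Then the quantity \eqref{defN} satisfies
\begin{multline*}
N_r(t)\lesssim(1+t)^{-s_r}\|Z(0)\|_{L^1\cap W^{2,6}}+\int_0^t(1+t-\tau)^{-s_r}\|(F^0,F^1)(\tau)\|_{L^1}\,d\tau\\
+\|F\|_{L^r([(t-2)_+,t]\times\R^3)}.
\end{multline*}
Moreover, $\exp(-tL)$ is bounded on $L^1$, uniformly for $t$ in bounded intervals.
\end{prop}

\begin{proof}
For the homogeneous system, the first order terms cancel in the energy identity:
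$$\frac12\frac d{dt}\bigl(|\widehat w|^2+c_v|\widehat\eta|^2\bigr)\leq-|\xi|^2\bigl(\min(\mu,\nu)|\widehat w|^2+\kappa|\widehat\eta|^2\bigr).$$
So the symbol of $\exp(-tL)$ is bounded by $C\exp(-c_0t|\xi|^2)$ for some $c_0>0$. The Hausdorff-Young inequality then gives
\begin{equation}\label{semi}
\|\exp(-tL)h\|_{W^{3,r}}\lesssim t^{-s_r}\|h\|_{L^1}\quad\hbox{for }\ t\geq1.
\end{equation}

After Helmholtz decomposition of $w$, the system consists of heat equations coupled by first order terms. Maximal regularity \cite[Chap.~IV]{LSU} thus gives, on any interval $J=[t_0,t_1]$ of length at most $2$,
\begin{equation}\label{maxreg}
\sup_J\|Z\|_{B^{2-2/r}_{r,r}}+\|(\d_tZ,\nabla^2Z)\|_{L^r(J\times\R^3)}\lesssim\|Z(t_0)\|_{B^{2-2/r}_{r,r}}+\|F\|_{L^r(J\times\R^3)}.
\end{equation}
For $r=2,6$, we have $L^1\cap W^{2,6}\hookrightarrow B^{2-2/r}_{r,r}\hookrightarrow V_r$. This settles the case $t\leq2$.

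For $t\geq2$ and $\tau\in I_t$, we split Duhamel's formula into
$$Z(\tau)=\Bigl(\exp(-\tau L)Z(0)+\int_0^{t-2}\!\exp(-(\tau-s)L)F(s)\,ds\Bigr)+\int_{t-2}^\tau\!\exp(-(\tau-s)L)F(s)\,ds.$$
The first part solves the homogeneous system on $I_t$. As $\tau-s\geq1$ and $\tau-s\approx1+t-s$ there, \eqref{semi} bounds it in $W^{2,r}$, and its time derivative in $L^r$, by the first two terms of the claimed estimate. The second part is bounded by \eqref{maxreg}, with zero data at time $t-2$.

The last statement follows from the Gaussian bounds for the fundamental solution of a parabolic system \cite[Chap.~9]{F}.
\end{proof}

\begin{prop}\label{local}
There exists $\delta>0$ such that for all $(a_0,u_0,\theta_0)\in H^3$ with $\|(a_0,\theta_0)\|_{L^\infty}\leq\delta$, System \eqref{NSF} has a unique maximal solution with
$$(a,u,\theta)\in\cC([0,T^*);H^3)\cap\cC^1([0,T^*);H^1),\qquad\nabla(u,\theta)\in L^2_{loc}([0,T^*);H^3).$$
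If $\|(a,\theta)\|_{L^\infty}\leq\delta$ and $\|(u,\theta)\|_{W^{1,\infty}}\leq1$ on $[0,T^*)$, then $T^*=\infty$.
\end{prop}

\begin{proof}
As long as $\varrho$ and $\d_\cT e$ are positive, \eqref{NSF} couples a transport equation for $a$ with a strongly parabolic system for $(u,\theta)$. For such composite systems, local existence and uniqueness in $H^3(\R^3)$ are proved in \cite[Chap.~II]{Ka} (see also \cite{VH}). No sign of $\d_\varrho P$ is needed, and for our data the existence time is bounded from below in terms of the $H^3$ norm. So it suffices to show that this norm cannot blow up in finite time.

Divide the last two equations of \eqref{NSF} by $\varrho$ and $\varrho\,\d_\cT e$, and write them as
$$\d_tu-\cA u=h_1,\qquad\d_t\theta-\kappa c_v^{-1}\Delta\theta=h_2.$$
We use the composition estimates in $H^3$ and Moser's inequality
$$\|\nabla^iv\,\nabla^jv'\|_{L^2}\lesssim\|v\|_{L^\infty}\|v'\|_{H^3}+\|v'\|_{L^\infty}\|v\|_{H^3},\qquad i+j\leq3.$$
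In the second order terms of $h_1$ and $h_2$, we take for $v$ the coefficient, which vanishes at $a=\theta=0$, and $v'=\nabla(u,\theta)$. With $X\triangleq\|(a,u,\theta)\|_{H^3}$ and $D\triangleq\|\nabla(u,\theta)\|_{H^3}$, we find
$$\|(h_1,h_2)\|_{H^2}\lesssim\delta D+X.$$
The same inequality, applied to $a$ and $\nabla u$ in the mass equation, gives $\frac d{dt}\|a\|_{H^3}^2\lesssim X(X+D)$. The $H^3$ energy estimate therefore reads
$$\frac d{dt}X^2+c_0D^2\leq C\delta^2D^2+CX^2$$
for some $c_0>0$. If $\delta$ is small, Gronwall's lemma completes the proof.
\end{proof}

\end{document}
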